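\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tubes}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{Unions of lines via a random hairbrush}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of a theorem of Zahl, conjectured by D.~Oberlin: for an integer $d\geq 1$ and $0\leq\beta\leq 1$, a set of lines in $\RR^n$ of Hausdorff dimension at least $2(d-1)+\beta$ covers a set of dimension at least $d+\beta$. We also recover the underlying maximal function estimate in full. A hairbrush count inside a random slab takes the place of the multilinear Kakeya theorem, and no induction on scales is needed.
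\end{abstract}

\section{Introduction}\label{introSection}
Our subject is D.~Oberlin's conjecture on unions of lines, which is now a theorem of Zahl \cite{Z}. We write $\dim$ for Hausdorff dimension and $\mathcal{L}_n$ for the space of lines in $\RR^n$. The distance between two lines is $|x-x'|+|u\wedge u'|$, where $x,x'$ are their closest points to the origin and $u,u'$ are their unit directions.

\begin{conj}\label{mainConj}
Suppose that $1\leq d\leq n$ are integers and $0\leq\beta\leq 1$. Every nonempty set $L\subset\mathcal{L}_n$ with $\dim L\geq 2(d-1)+\beta$ satisfies
\[
\dim\bigcup_{\ell\in L}\ell\geq d+\beta.
\]
\end{conj}

Equality occurs for the lines lying in a $\beta$-dimensional family of parallel $d$-planes. The case $d=n-1$ is due to D.~Oberlin \cite{DOb}, the case $d=1$ to H\'era, Keleti, and M\'ath\'e \cite{HKM}, and the finite field version to R.~Oberlin \cite{ROb}. Zahl obtained the general case from the next estimate. Here a $\delta$-tube is the set of points within distance $\delta$ of a unit segment, its axis is the line containing that segment, and $1/p+1/p'=1$.

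\begin{thm}[Zahl]\label{maximalThm}
For each $n\geq2$ and $\eps>0$ there is a constant $C=C(n,\eps)$ with the following property. Suppose that $1\leq d<n$ is an integer, $0\leq\beta\leq1$, and $\tubes$ is a set of $\delta$-tubes in $B(0,1)\subset\RR^n$ such that
\begin{equation}\label{nonConcentration}
\#\{T\in\tubes\colon\text{the axis of $T$ belongs to }B\}\leq(r/\delta)^{2(d-1)+\beta}
\end{equation}
for every ball $B\subset\mathcal{L}_n$ of radius $r\geq\delta$. Then, with $p'=d+\beta$,
\begin{equation}\label{LpBound}
\Big\Vert\sum_{T\in\tubes}\chi_T\Big\Vert_p\leq C\delta^{\frac{1-d}{p'}-\eps}\Big(\sum_{T\in\tubes}|T|\Big)^{1/p}.
\end{equation}
\end{thm}

Zahl's proof rests on the multilinear Kakeya theorem \cite{BCT,G}, in the endpoint form of Carbery and Valdimarsson \cite{CV}, and on the induction on scales of Bourgain and Guth \cite{BG}. The later extensions to higher-dimensional planes by Gan \cite{Gan} and to geodesics by Li \cite{Li} follow the same plan, using Brascamp--Lieb and curved multilinear Kakeya inequalities respectively.

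In Section \ref{hairbrushSection} we prove Theorem \ref{maximalThm} without either ingredient. The proof uses only the inequalities of H\"older and Markov and the way in which two tubes cross. In Section \ref{conjSection} we deduce Conjecture \ref{mainConj} from the $5r$-covering lemma, with no need for analytic sets or Frostman measures.

\subsection{Sources of the ideas}
Both results are Zahl's, as is the plan of estimating broad intersections in $L^{(d+1)/d}$ and treating the others inside thicker tubes. Our contribution is the direct proof of the broad estimate, Proposition \ref{broadProp}.

Hairbrushes were introduced by Wolff \cite{W}. R.~Oberlin \cite{ROb} applied them to this problem over finite fields, with an induction on $d$ and foliations by planes of varying dimension; we use a single random slab instead. The way we choose it comes from the projection and slicing theorems of Marstrand \cite{Mar} and Mattila \cite{Mat}. Generic projections were used to lower the dimension of an incidence problem by Ellenberg, Oberlin, and Tao \cite{EOT}, and together with slicing by Cs\"ornyei and Stull \cite{CS}. Lemma \ref{decompositionLem} is a form of the two-ends reduction, close to a lemma of Wang and Zahl \cite[Lemma 7.8]{WZ}. The selection of lines in Section \ref{conjSection} is a version of the discrete Frostman lemma of F\"assler and Orponen \cite{FO}, which Li \cite{Li} used for the same purpose.

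\section{The hairbrush argument in a random slab}\label{hairbrushSection}
Put $k=d-1$ and $\eta=\eps/2$. The notation $A\lesssim B$ means that $A\leq CB$ with $C$ depending only on $n$ and $\eps$. In this section $|z|$ is the maximum norm of a vector $z$.

It is convenient to stretch space so that tubes have unit thickness. We write points as $x=(y,t)$ or $x'=(y',t')$ in $\RR^{n-1}\times[-1,1]$. A \emph{line} is a pair $\ell=(a,b)\in\RR^{2(n-1)}$, and we set
\[
\ell(t)=a+tb,\qquad T_\ell=\{(y,t)\colon |y-\ell(t)|\leq1\},\qquad D(x,\ell)=1+|y-\ell(t)|.
\]
Fix a half-open cube $Q_0\subset\RR^{2(n-1)}$ whose side length $R$ is a power of $2$. The \emph{dyadic cubes} are $Q_0$ and the cubes of side length at least $1$ obtained from it by repeated bisection. The side length of $Q$ is denoted by $r_Q$. A finite set of lines $V\subset Q$ is \emph{broad in $Q$} if
\begin{equation}\label{broadDefn}
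\#(V\cap Q')\leq(r_{Q'}/r_Q)^{k+\eta}\,\#V\quad\text{for all dyadic cubes }Q'\subset Q.
\end{equation}
The empty set is allowed. The following estimate is our substitute for the multilinear Kakeya theorem.

\begin{prop}\label{broadProp}
Let $L$ be a set of $N$ lines in a dyadic cube $Q$ of side length $r$. For each point $x$, let $V(x)\subset\{\ell\in L\colon x\in T_\ell\}$ be broad in $Q$, and suppose that $V(x)$ depends measurably on $x$. Then for $1\leq\mu\leq N$, the set $E=\{x\colon\#V(x)\geq\mu\}$ satisfies
\begin{equation}\label{broadBound}
|E|\lesssim r^{-1}(N/\mu)^{\frac{k+2}{k+1}}.
\end{equation}
\end{prop}

The idea is to project the $y$ variable randomly to $\RR^k$. This leaves room for only about $r^k$ tubes through a point, whereas the directions in $V(x)$ have dimension greater than $k$. So at a typical point, a tube is crossed at a large angle by others with the same projection. The tubes that cross a given stem in this way fill a two-dimensional part of $E$, inside a random slab of codimension $k$ around the stem. Away from the stem, this slab captures only about $r^{-k}$ of $E$. Hence $E$ must be $(k+2)$-dimensional.

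To carry this out we need two simple lemmas. The first describes how two tubes separate.

\begin{lem}\label{twoTubesLem}
If $\ell,\ell'$ are distinct lines and $x'\in T_\ell$, then
\[
|\ell-\ell'|^{k+1}\int_{T_\ell\cap T_{\ell'}}|t-t'|^k\,dx\lesssim D(x',\ell')^k.
\]
\end{lem}
\begin{proof}
Write $\ell=(a,b)$ and $\ell'=(a',b')$, and let $x\in T_\ell\cap T_{\ell'}$. Since $|\ell(t)-\ell'(t)|\leq2$, we have $|\ell-\ell'|\leq|b-b'|+2$ and
\[
|t-t'|\,|b-b'|\leq2+|\ell(t')-\ell'(t')|\leq3+|y'-\ell'(t')|.
\]
As $|t-t'|\leq 2$, it follows that $|t-t'|\,|\ell-\ell'|\leq7D(x',\ell')$. This bounds the integrand. Applied to two points of $T_\ell\cap T_{\ell'}$, it also shows that their heights differ by at most $14/|\ell-\ell'|$, so $|T_\ell\cap T_{\ell'}|\lesssim1/|\ell-\ell'|$.
\end{proof}

Next, let $\pi$ be a random $k\times(n-1)$ matrix whose entries are independent and uniform in $[0,1]$. We write $(a,b)\sim(a',b')$ if $(\pi a,\pi b)$ and $(\pi a',\pi b')$ lie in the same cube of the half-open unit grid in $\RR^{2k}$. This is an equivalence relation on lines. The \emph{slab} around $\ell$ is
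\[
S_\ell=\{(y,t)\colon|\pi(y-\ell(t))|\leq n+1\}.
\]
(When $k=0$, all lines are equivalent and every point belongs to every slab.)

\begin{lem}\label{projectionLem}
The following hold for all lines $\ell,\ell'$ and points $x$.
\begin{enumerate}[\upshape(a)]
\item $\PP(\ell\sim\ell')\lesssim(1+|\ell-\ell'|)^{-k}$ and $\PP(x\in S_\ell)\lesssim D(x,\ell)^{-k}$.
\item If $\ell\sim\ell'$, then $T_\ell\subset S_{\ell'}$.
\item For each dyadic cube $Q$, the set $\{\ell\in Q\colon x\in T_\ell\}$ meets $\lesssim r_Q^k$ equivalence classes.
\end{enumerate}
\end{lem}
\begin{proof}
Given $z\neq0$, condition on all columns of $\pi$ except one that corresponds to a largest coordinate of $z$. The coordinates of $\pi z$ are then independent and uniform on intervals of length $|z|$. Thus $\PP(|\pi z|\leq n+1)\lesssim(1+|z|)^{-k}$, and (a) follows on taking $z=a-a'$, $b-b'$, and $y-\ell(t)$.

For the other two parts we use $|\pi z|\leq(n-1)|z|$. If $\ell\sim\ell'$ and $x\in T_\ell$, then
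\[
|\pi(y-\ell'(t))|\leq|\pi(y-\ell(t))|+|\pi(a-a')|+|\pi(b-b')|\leq n+1,
\]
which is (b). In (c), there are $\lesssim r_Q^k$ possibilities for the unit cube containing $\pi b$. Each leaves $\lesssim1$ possibilities for the unit cube containing $\pi a$, because $|\pi a-(\pi y-t\pi b)|\leq n-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{broadProp}]
Let $\rho=\rho(n,\eps)$ be a small power of $2$, to be chosen in Step 1. Since $\mu|E|\leq\sum_{\ell\in L}|T_\ell|\lesssim N$, the estimate \eqref{broadBound} is clear when $r<1/\rho$. We therefore assume that $\rho r\geq1$.

For $\ell\in V(x)$, let $g(x,\ell)\geq 1$ be the number of $\ell'\in V(x)$ with $\ell'\sim\ell$, and let $g_0(x,\ell)$ be the number of these that also satisfy $|\ell-\ell'|\leq\rho r$. Define the random sets
\[
Y_\ell=\big\{x\in E\colon\ell\in V(x)\text{ and }g_0(x,\ell)\leq\tfrac12g(x,\ell)\big\}\subset T_\ell.
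\]

\medskip
\noindent{\bf Step 1: the sets $Y_\ell$ are large.}
Fix $x\in E$ and put $v=\#V(x)$. By Lemma \ref{projectionLem}(c), $V(x)$ meets at most $C_1r^k$ classes, where $C_1=C_1(n)$. Hence at most $v/4$ lines $\ell\in V(x)$ have $g(x,\ell)<\theta$, where $\theta=v/(4C_1r^k)$. On the other hand, for each $\ell\in V(x)$, Lemma \ref{projectionLem}(a) and \eqref{broadDefn} give
\[
\EE\,g_0(x,\ell)\lesssim\sum_{w}w^{-k}\,\#\{\ell'\in V(x)\colon|\ell-\ell'|\leq w\}\lesssim\sum_{w}w^{-k}(w/r)^{k+\eta}v\lesssim\rho^\eta\theta,
\]
where $w$ runs over $1,2,4,\ldots,\rho r$. Choose $\rho$ so that $\EE\,g_0(x,\ell)\leq\theta/8$. By Markov's inequality, $g_0(x,\ell)>\theta/2$ with probability at most $1/4$. The expected number of $\ell\in V(x)$ with both $g(x,\ell)\geq\theta$ and $g_0(x,\ell)\leq\theta/2$ is therefore at least $v/2$, and $x\in Y_\ell$ for each of them. Integrating over $E$,
\begin{equation}\label{YLarge}
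\EE\sum_{\ell\in L}|Y_\ell|\geq\tfrac12\mu|E|.
\end{equation}

\medskip
\noindent{\bf Step 2: the hairbrush.}
Fix $\pi$ and a stem $\ell'\in L$. For every point $x'$ we have
\[
\chi_{E\cap S_{\ell'}}(x')\geq\sum_{\substack{\ell\in L\colon \ell\sim\ell'\\ x'\in Y_\ell}}\frac{1}{g(x',\ell)}.
\]
Indeed, the lines in the sum all belong to $V(x')$ and to one class, so the sum is at most $1$; by Lemma \ref{projectionLem}(b) it is empty unless $x'\in E\cap S_{\ell'}$. Multiply by $D(x',\ell')^k$ and integrate. Keeping only the lines with $|\ell-\ell'|>\rho r$ and applying Lemma \ref{twoTubesLem} to each, we get
\[
\int_{E\cap S_{\ell'}}D(x',\ell')^k\,dx'\gtrsim r^{k+1}\sum_{\substack{\ell\in L\colon \ell\sim\ell'\\|\ell-\ell'|>\rho r}}\int_{Y_\ell}\int_{Y_\ell\cap T_{\ell'}}\frac{|t-t'|^k}{g(x',\ell)}\,dx\,dx'.
\]
Now sum over the stems. If $x\in Y_\ell$, then at least $\frac12g(x,\ell)$ lines $\ell'\in L$ satisfy $\ell'\sim\ell$, $|\ell-\ell'|>\rho r$, and $x\in T_{\ell'}$. Therefore
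\begin{equation}\label{hairbrush}
\sum_{\ell'\in L}\int_{E\cap S_{\ell'}}D(x',\ell')^k\,dx'\gtrsim r^{k+1}\sum_{\ell\in L}\int_{Y_\ell}\int_{Y_\ell}|t-t'|^k\,\frac{g(x,\ell)}{g(x',\ell)}\,dx\,dx'.
\end{equation}

\medskip
\noindent{\bf Step 3: averaging.}
Interchanging $x$ and $x'$ inverts the ratio in \eqref{hairbrush}, and the average of a positive number and its reciprocal is at least $1$. So we may replace the ratio by $1$. The horizontal sections of $Y_\ell$ have measure at most $2^{n-1}$, so for each $x'$, at least half of $Y_\ell$ satisfies $|t-t'|\geq2^{-n-1}|Y_\ell|$. The right side of \eqref{hairbrush} is thus $\gtrsim r^{k+1}\sum_\ell|Y_\ell|^{k+2}$.

By Lemma \ref{projectionLem}(a), the expectation of the left side is $\lesssim N|E|$. H\"older's inequality and \eqref{YLarge} now give
\[
N|E|\gtrsim r^{k+1}\,\EE\sum_{\ell\in L}|Y_\ell|^{k+2}\gtrsim r^{k+1}N^{-k-1}(\mu|E|)^{k+2},
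\]
which rearranges to \eqref{broadBound}.
\end{proof}

The lines through a point need not form a broad set, but they can always be split into broad pieces.

\begin{lem}\label{decompositionLem}
Let $V\subset Q_0$ be finite and let $1\leq p<\infty$. There are sets $V_Q\subset V\cap Q$, one for each dyadic cube $Q$, such that $V_Q$ is broad in $Q$ and
\[
(\#V)^p\leq p\sum_Q(R/r_Q)^{(k+\eta)(p-1)}(\#V_Q)^p.
\]
\end{lem}
\begin{proof}
Start with $W=V$. While $W$ is nonempty, choose a dyadic cube $Q$ that maximizes $r_Q^{-k-\eta}\,\#(W\cap Q)$, set $V_Q=W\cap Q$, and replace $W$ by $W\setminus Q$. No cube is chosen twice, and we put $V_Q=\emptyset$ for the cubes that are never chosen.

Comparing a chosen cube $Q$ with its subcubes shows that $V_Q$ is broad in $Q$. Comparing it with $Q_0$ shows that $\#W\leq(R/r_Q)^{k+\eta}\,\#V_Q$ at that step. The step therefore decreases $(\#W)^p$ by at most
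\[
p(\#W)^{p-1}\,\#V_Q\leq p(R/r_Q)^{(k+\eta)(p-1)}(\#V_Q)^p.
\]
Summing over the steps gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximalThm}]
If $k=\beta=0$, then $\#\tubes\leq1$ and there is nothing to prove. Otherwise $p<\infty$, and the relation $p'=k+1+\beta$ gives
\begin{equation}\label{exponents}
p\geq\frac{k+2}{k+1},\qquad(2k+\beta)(p-1)=k(p-1)+1.
\end{equation}

Split $\tubes$ into $n$ families according to the largest coordinate of the direction. By the triangle inequality and symmetry, we may suppose that this is always the last coordinate. The axis of $T\in\tubes$ is then $\{(a+tb,t)\colon t\in\RR\}$ with $|a|\leq2$ and $|b|\leq1$. The dilation $(y,t)\mapsto(y/(2\delta),t)$ maps $T$ into $T_\ell$, where $\ell=(a,b)/(2\delta)$. These lines are distinct by \eqref{nonConcentration}, and they form a set $L\subset Q_0=[-R/2,R/2)^{2(n-1)}$, where $R$ is the power of $2$ with $2/\delta<R\leq4/\delta$. The axis is a Lipschitz function of $(a,b)$ in the above range, so \eqref{nonConcentration} gives
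\begin{equation}\label{cubeCondition}
N_Q:=\#(L\cap Q)\leq A\,r_Q^{2k+\beta}
\end{equation}
for all dyadic cubes $Q$, with $A=A(n)\geq1$.

For each $x$, apply Lemma \ref{decompositionLem} to $\{\ell\in L\colon x\in T_\ell\}$ and call the pieces $V_Q(x)$. We fix one decomposition for each subset of $L$, so that $V_Q(x)$ is measurable in $x$. By Proposition \ref{broadProp} and the first part of \eqref{exponents},
\[
\int(\#V_Q(x))^p\,dx\leq\sum_{\substack{\mu=1,2,4,\ldots\\ \mu\leq N_Q}}(2\mu)^p\,\big|\{x\colon\#V_Q(x)\geq\mu\}\big|\lesssim2^p(\log R)\,\frac{N_Q^p}{r_Q}.
\]
By \eqref{cubeCondition} and the second part of \eqref{exponents}, we have $N_Q^p/r_Q\leq A^{p-1}r_Q^{k(p-1)}N_Q$. Also $\sum_QN_Q\lesssim(\log R)\,\#L$, since each line belongs to one dyadic cube of each size. Hence
\[
\int\Big(\sum_{\ell\in L}\chi_{T_\ell}\Big)^p\leq p\sum_Q(R/r_Q)^{(k+\eta)(p-1)}\int(\#V_Q(x))^p\,dx\lesssim p(2A)^p(\log R)^2R^{(k+\eta)(p-1)}\,\#L.
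\]
After taking $p$-th roots, the constants are bounded independently of $p$. Undoing the dilation, we obtain
\[
\Big\Vert\sum_{T\in\tubes}\chi_T\Big\Vert_p\lesssim(\log R)^2R^{\frac{k}{p'}+\eta}\big(\delta^{n-1}\#\tubes\big)^{1/p}.
\]
Since $R\leq4/\delta$, $\eta=\eps/2$, and $|T|\gtrsim\delta^{n-1}$, this proves \eqref{LpBound}.
\end{proof}

\section{Proof of Conjecture \ref{mainConj}}\label{conjSection}
The case $(d,\beta)=(1,0)$ is trivial, and any other case $(d,0)$ follows from the case $(d-1,1)$. We may therefore take $\beta>0$, which forces $d<n$ because $\dim\mathcal{L}_n=2(n-1)$. Write $X=\bigcup_{\ell\in L}\ell$ and $s=2(d-1)+\beta$. We will show, for an arbitrary set of lines $L$, that
\begin{equation}\label{nullClaim}
\dim X<d+\beta\quad\Longrightarrow\quad\mathcal{H}^s(L)=0.
\end{equation}
This suffices: if $\dim X<d+\beta$, then \eqref{nullClaim} with a slightly smaller value of $\beta$ gives $\dim L<s$.

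Translations of $\RR^n$ act on $\mathcal{L}_n$ by bi-Lipschitz maps. After splitting $L$ into countably many parts, we may thus assume that all its lines meet $B(0,1/4)$. Let $I_\ell\subset\ell$ be the unit segment centered at the point of $\ell$ closest to the origin.

Choose $\eps>0$ with $\alpha:=d+\beta-2n\eps>\dim X$, and let $\tau>0$. We can cover $X$ by a family consisting of $M_j$ balls of radius $2^{-j}$ for each $j\geq3$, where $\sum_jM_j2^{-j\alpha}<\tau$. Let $X_j$ be the union of the balls of radius $2^{-j}$, and let $L_j$ be the set of $\ell\in L$ for which $I_\ell\cap X_j$ has length at least $j^{-2}$. Since $\sum_{j\geq3}j^{-2}<1$, the sets $L_j$ cover $L$.

Fix $j$ and put $\delta=2^{-j}$. Let $L'$ be a maximal subset of $L_j$ such that $\#(L'\cap B)\leq(r/\delta)^s$ for all closed balls $B$ of radius $r\geq\delta$. (Such subsets have at most $(2/\delta)^s$ elements, since $L$ has diameter at most $2$.) Every $\ell\in L_j$ lies in a ball $B$ of some radius $r\geq\delta$ with
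\[
(r/\delta)^s\leq2\,\#(L'\cap B).
\]
For $\ell\in L'$ we can take $B=B(\ell,\delta)$. For other $\ell$, maximality provides a ball $B\ni\ell$ with $\#(L'\cap B)+1>(r/\delta)^s\geq1$. These balls have bounded radii because $s>0$. By the $5r$-covering lemma \cite[Theorem 1.2]{Hei}, there is a disjoint subfamily whose five-fold enlargements cover $L_j$. Consequently, the Hausdorff content of $L_j$ satisfies
\begin{equation}\label{contentBound}
\mathcal{H}^s_\infty(L_j)\lesssim\delta^s\,\#L'.
\end{equation}

The $\delta$-neighborhoods of the segments $I_\ell$, $\ell\in L'$, form a set $\tubes$ of tubes in $B(0,1)$ that satisfies \eqref{nonConcentration}. Let $X_j^+$ be the $\delta$-neighborhood of $X_j$. Then $|X_j^+|\lesssim M_j\delta^n$, and by Fubini's theorem $|T\cap X_j^+|\gtrsim j^{-2}|T|$ for every $T\in\tubes$. With $p'=d+\beta\leq n$, H\"older's inequality and Theorem \ref{maximalThm} give
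\[
j^{-2}\sum_{T\in\tubes}|T|\lesssim\int_{X_j^+}\sum_{T\in\tubes}\chi_T\lesssim(M_j\delta^n)^{1/p'}\delta^{\frac{1-d}{p'}-\eps}\Big(\sum_{T\in\tubes}|T|\Big)^{1/p}.
\]
Thus $\#L'\lesssim j^{2n}\delta^{2-d-n\eps}M_j$. Since $s+2-d=d+\beta$ and $j^{2n}\lesssim\delta^{-n\eps}$, it follows from \eqref{contentBound} that $\mathcal{H}^s_\infty(L_j)\lesssim M_j2^{-j\alpha}$. Summing over $j$ yields $\mathcal{H}^s_\infty(L)\lesssim\tau$. As $\tau$ was arbitrary, $\mathcal{H}^s_\infty(L)=0$, and hence $\mathcal{H}^s(L)=0$. This proves \eqref{nullClaim}.\qed

\end{document}
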